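\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{A Casson--Lin type count and the homotopy surjectivity of word maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2018, Thom asked whether the map $PU(n)\times PU(n)\to PU(n)$ defined by a
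non-trivial word is homotopically surjective for large $n$. Klyachko and Thom
had proved this for large primes $n$ and words outside the third term of the
lower central series. Using a signed count of projective representations,
modeled on the Harper--Saveliev invariant of links, we answer the question in
the negative: a word in the second derived subgroup is not homotopically
surjective for any $n\ge 2$. In the opposite direction, we extend the theorem
of Klyachko and Thom to words outside the fourth term of the lower central
series. We also show that a word is homotopically surjective exactly when all
equations having that word as their content can be solved in $PU(n)$.
\end{abstract}

\maketitle


\section{Introduction}
Equations in a compact connected Lie group can often be solved by topology
alone. One slides the coefficients to the identity, and if the resulting map
cannot be deformed off a point, then the original equation has a solution.
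Gerstenhaber and Rothaus \cite{GR} used this principle, with the degree as the
obstruction, to solve non-singular equations in unitary groups.

The degree says nothing about words in the commutator subgroup. Let $F$ be the
free group on $x$ and $y$. Write $\gamma_1=F$ and $\gamma_{k+1}=[\gamma_k,F]$
for its lower central series, and set $F'=\gamma_2$ and $F''=[F',F']$. A word
$w\in F$ is \emph{homotopically surjective} on a Lie group $H$ if every map
homotopic to the word map $w: H\times H\to H$ is onto. Klyachko and Thom
\cite{KT}, building on work of Kishimoto and Kono \cite{KK}, proved that $w$ is
homotopically surjective on $PU(p)$, for a prime $p$, whenever
$w\notin (F')^p\gamma_3$. They expected every non-trivial word to be
homotopically surjective on $PU(n)$ for large $n$, possibly after imposing
divisibility restrictions on $n$. Thom posed this as Question 4.7 of his ICM
address \cite{Thom}. A positive answer would have implied Larsen's conjecture
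that the word map itself is onto $PU(n)$ for large $n$.

In this paper, we approach the question with an idea from the theory of links.
Harper and Saveliev \cite{HS}, extending work of Casson and Lin \cite{Lin},
twist the relations of a link group by the center of $SU(2)$. The twisted
equations have no reducible solutions, so their solutions can be counted with
signs up to conjugation, and the count turns out to be the linking number. An
$SU(n)$ version was defined by Boden and Harper \cite{BH}. We make the same
kind of count for the equation $w(x,y)=e^{2\pi i/n}$. It again depends only on
abelian data, which force it to vanish for the words below. In our setting it
is also the \emph{only} obstruction to deforming the solutions away. Our main
results are as follows.

\begin{theorem1}
Let $n\ge 2$. No word in $F''$ is homotopically surjective on $PU(n)$, and no
word in $\gamma_3$ is homotopically surjective on $SU(n)$. In both cases, the
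homotopy to a non-surjective map can be chosen equivariant with respect to
conjugation.
\end{theorem1}

\begin{theorem2}
Let $p$ be an odd prime. Every word $w\notin (F')^p\gamma_4$ is homotopically
surjective on $PU(p)$.
\end{theorem2}

Theorem 1 answers Thom's question in the negative, whatever restrictions are
placed on $n$. Since $F'/\gamma_4\cong\Z^3$, Theorem 2 applies to any given
$w\notin\gamma_4$ for all but finitely many primes. For instance, the Engel
word $[x,[x,y]]$ is homotopically surjective on $PU(p)$ for every odd prime
$p$, but on none of the groups $SU(n)$.

Both theorems have a purely algebraic meaning. The \emph{content} of an element
of the free product $PU(n)*F$ is its image in $F$.

\begin{theorem3}
A word $w\in F$ is homotopically surjective on $PU(n)$ if and only if, for
every $v\in PU(n)*F$ with content $w$, the equation $v(x,y)=1$ has a solution
in $PU(n)$.
\end{theorem3}

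Thus, for every $n\ge2$, each word in $F''$ is the content of an equation with
no solution in $PU(n)$. This should be compared with the theorem of Nitsche and
Thom \cite{NT}, by which equations with non-trivial content and coefficients in
$PU(n)$ can always be solved in some larger group.

For equivariant homotopies, the subgroup $F''$ in Theorem 1 is the exact
threshold. This follows from the method of Got\^o \cite{Goto} and of Elkasapy
and Thom \cite{ET}; see Proposition \ref{P:sharp}. For arbitrary homotopies on
$PU(p)$, our results leave the words in $\gamma_4\setminus F''$ undecided. They
also do not decide Larsen's conjecture, since a surjective map may well be
homotopic to a non-surjective one.


\section{Words and projective representations}
Fix $n\ge 2$, and write $S=SU(n)$, $G=PU(n)$, and $d=n^2-1\ge3$. Let
$\zeta\in S$ be the scalar matrix $e^{2\pi i/n}$. The group $G$ acts by
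conjugation on $S$, on itself, and on their products. We use the convention
$[a,b]=aba^{-1}b^{-1}$, and set $c=[x,y]$.


\subsection{Factorizations}
Every $u\in F$ defines a $G$-map $S\times S\to S$. If $u\in F'$, this map does
not change when its arguments are multiplied by scalars. It then descends to a
$G$-map $G\times G\to S$, which lifts the word map on $G$. All of these maps
will be denoted by $u$.

A word $w$ in $F''$, or in $\gamma_3=[F',F]$, can be written as
\begin{equation}\label{E:fact}
w=[u_1,u_2]\cdots[u_{2g-1},u_{2g}],\qquad g\ge1,
\end{equation}
as in case (a), or respectively case (b), below. Each case comes with its own
$G$-manifold $X$ of dimension $2d$.
\begin{itemize}
\item[(a)] All of the $u_i$ belong to $F'$, and $X=G\times G$.
\item[(b)] At least one entry of each bracket belongs to $F'$, and
$X=S\times S$.
\end{itemize}
In both cases $u=(u_1,\ldots,u_{2g})$ is a $G$-map $X\to S^{2g}$, and
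$w=W\circ u$, where
\[
W: S^{2g}\to S,\qquad W(A_1,\ldots,A_{2g})=[A_1,A_2]\cdots[A_{2g-1},A_{2g}].
\]


\subsection{The twisted relation}
The set $M=W^{-1}(\zeta)$ consists of projective representations of a surface
group with a fixed non-trivial cocycle. The following fact is classical;
compare with \cite{AB}.

\begin{lemma}\label{L:free}
The group $G$ acts freely on $M$, and $\zeta$ is a regular value of $W$.
\end{lemma}

\begin{proof}
Suppose that a unitary matrix commutes with all entries of $A\in M$, and let
$E$ be one of its eigenspaces. Every $A_i$ preserves $E$, so the restriction of
$W(A)$ to $E$ has determinant one. This determinant equals
$e^{2\pi i\dim E/n}$. Hence $\dim E=n$, and the matrix is scalar. The second
statement follows from the first, because the cokernel of $dW$ at $A$ is
isomorphic to the Lie algebra of the stabilizer of $A$; see
\cite[Section 3.7]{Goldman}.
\end{proof}

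Denote by $X^*\subset X$ the open set of points with trivial stabilizer.

\begin{corollary}\label{C:free}
For any $G$-map $u: X\to S^{2g}$, the set $u^{-1}(M)$ is a compact subset of
$X^*$.
\end{corollary}

\begin{proof}
The set is closed in $X$, and the stabilizer of a point is contained in the
stabilizer of its image.
\end{proof}

\begin{example}
For one word, Theorem 1 can be seen by hand. If $[A_1,A_2]=\zeta$, then the
spectra of $A_1$ and $A_2$ are invariant under multiplication by
$e^{2\pi i/n}$. This places both matrices in the conjugacy class $C$ with
characteristic polynomial $t^n+(-1)^n$. For $n=2$, this is the trace-free
condition of \cite{HS}. The eigenvalues in $C$ are distinct, so a small shift
of eigenvalues gives a $G$-map $\phi: S\to S$ which is $G$-homotopic to the
identity and satisfies $\phi(C)\cap C=\emptyset$. The word $[c,xcx^{-1}]$,
viewed as a map $G\times G\to S$, is therefore homotopic to
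$[c,x\phi(c)x^{-1}]$, and the latter map misses $\zeta$.
\end{example}


\section{Definition of $h(u)$}
In this section, we associate an integer $h(u)$ with a smooth $G$-map
$u: X\to S^{2g}$. We then show that it vanishes for the maps coming from
(\ref{E:fact}).


\subsection{The definition}
The quotient $\widehat X=X^*/G$ is a manifold of dimension $d$. The restriction
of $u$ to $X^*$ is a section of the bundle $X^*\times_G S^{2g}\to\widehat X$.
By Corollary \ref{C:free}, this section meets the codimension $d$ submanifold
$X^*\times_G M$ in a compact set. A compactly supported perturbation makes the
intersection transverse. In other words, $u$ is $G$-homotopic to a map
$\tilde u$ transverse to $M$, and $\tilde u^{-1}(M)$ consists of finitely many
free orbits.

Orient $G$, $S$, and $X$. Since $G$ is connected, its action preserves these
orientations, and $\widehat X$ is oriented by the base--fiber rule. Given a
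point of $\tilde u^{-1}(M)$, choose a $d$-dimensional slice $\Sigma$ to its
orbit, oriented as an open subset of $\widehat X$. The map
$W\circ\tilde u:\Sigma\to S$ is a local diffeomorphism at that point, and its
sign depends only on the orbit. Define $h(u)$ to be the sum of these signs.
Proposition \ref{P:coh} below shows that the perturbation does not matter.


\subsection{A cohomological formula}
Orient $M$ as a regular preimage. By Lemma \ref{L:free}, the quotient
$N=(X\times M)/G$ is a closed oriented manifold of dimension $2gd$, and
$H^*_G(X\times M;\Q)=H^*(N;\Q)$. Consider the $G$-map
\[
\delta_u: X\times M\to S^{2g},\qquad
\delta_u(q,A)=\big(A_1^{-1}u_1(q),\ldots,A_{2g}^{-1}u_{2g}(q)\big).
\]
Let $\tau\in H^{2gd}_G(S^{2g};\Q)$ be the equivariant Thom class of the fixed
point $\mathbf 1=(1,\ldots,1)$. It restricts to zero on the complement of that
point.

\begin{proposition}\label{P:coh}
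One has $h(u)=\pm\,\langle\delta_u^*\tau,[N]\rangle$, with a sign that does not
depend on $u$.
\end{proposition}

\begin{proof}
The right hand side is invariant under $G$-homotopies, so we may assume that
$u$ is transverse to $M$. The equation $\delta_u(q,A)=\mathbf 1$ says that
$A=u(q)$. Its solutions in $N$ thus correspond to the orbits in $u^{-1}(M)$.
Near such a solution, $\Sigma\times M$ is a chart for $N$. After a left
translation, the differential of $\delta_u$ is
\[
T_q\Sigma\oplus T_AM\to T_AS^{2g},\qquad (\xi,\xi')\mapsto du(\xi)-\xi'.
\]
Modulo $T_AM$, this is the isomorphism
$d(W\circ u): T_q\Sigma\to T_\zeta S$. Therefore, $\delta_u$ is transverse to
$\mathbf 1$, and its local signs agree with those defining $h(u)$, up to a sign
depending only on $g$ and $d$. The sum of the local signs of $\delta_u$ is
$\langle\delta_u^*\tau,[N]\rangle$.
\end{proof}


\subsection{Vanishing of the count}
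The next lemma shows that rational equivariant cohomology only sees exponent
sums.

\begin{lemma}\label{L:add}
The $H^*(BG;\Q)$-algebra $H_G^*(S;\Q)$ has generators
$\theta_2,\ldots,\theta_n$ such that
\[
(ab)^*\theta_j=a^*\theta_j+b^*\theta_j
\]
for any two $G$-maps $a,b: Y\to S$ from a compact $G$-manifold $Y$. Here $ab$
is the pointwise product.
\end{lemma}

\begin{proof}
With rational coefficients, $H_G^*=H_S^*$, because the kernel of $S\to G$ is
finite. An equivariant map $a: Y\to S$ is an automorphism of the $S$-bundle
$Y\times\C^n$. It defines a class in $K^{-1}$ of the Borel construction, and
hence a Chern character $\ch(a)\in H_S^{\rm odd}(Y;\Q)$. This class is natural
in $Y$, and $\ch(ab)=\ch(a)+\ch(b)$. Let $\theta_j$ be the component of degree
$2j-1$ of $\ch({\rm id}_S)$. The classes $\theta_2,\ldots,\theta_n$ restrict to
generators of the exterior algebra $H^*(S;\Q)$. The result now follows from the
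Leray--Hirsch theorem.
\end{proof}

\begin{proposition}\label{P:zero}
Let $u$ come from a factorization (\ref{E:fact}) of type {\rm (a)} or {\rm (b)}.
Then $h(u)=0$.
\end{proposition}

\begin{proof}
We will show that $\delta_u^*\tau=0$. A factorization of type (a) is also of
type (b), and the finite covering $S\times S\times M\to G\times G\times M$
induces an injection in rational equivariant cohomology. It is therefore enough
to treat case (b).

Let $u'$ be obtained from $u$ by replacing each $u_i$ that lies in $F'$ with
the trivial word. By Lemma \ref{L:add}, the $i$-th component of $\delta_u$
pulls $\theta_j$ back to $u_i^*\theta_j-A_i^*\theta_j$, and $u_i^*\theta_j=0$
whenever $u_i\in F'$. By Leray--Hirsch again, the copies of the $\theta_j$
coming from the $2g$ factors generate $H_G^*(S^{2g};\Q)$ over $H^*(BG;\Q)$.
Hence $\delta_u^*=\delta_{u'}^*$.

Every bracket in $W\circ u'$ has a trivial entry, so $W\circ u'$ is identically
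equal to $1\ne\zeta$. Thus $\delta_{u'}$ misses $\mathbf 1$, and
$\delta_{u'}^*\tau=0$.
\end{proof}


\section{Removing the solutions}
In this section, we prove Theorem 1. We first cancel the solutions of $w=\zeta$
against each other, and then pass from $SU(n)$ to $PU(n)$.


\subsection{Cancellation}
The following is an equivariant form of Hopf's argument for maps of degree
zero.

\begin{proposition}\label{P:cancel}
If $h(u)=0$, then $W\circ u: X\to S$ is $G$-homotopic to a map that misses
$\zeta$.
\end{proposition}

\begin{proof}
We may assume that $u$ is transverse to $M$ and that $u^{-1}(M)$ is not empty.
Then $X^*$ is the union of the principal orbits of the connected $G$-manifold
$X$, so $\widehat X$ is connected \cite[Theorem IV.3.1]{Bredon}. Choose a
smoothly embedded closed $d$-ball $D\subset\widehat X$ whose interior contains
the finite set $u^{-1}(M)/G$. The part of $X^*$ lying over $D$ can be
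identified with $G\times D$. On this part, $W\circ u$ is the equivariant
extension of a map
\[
\psi:(D,\partial D)\to(S,S\setminus\{\zeta\}).
\]

By general position, the pair $(S,S\setminus\{\zeta\})$ is $(d-1)$-connected.
Since $d\ge3$, the space $S\setminus\{\zeta\}$ is simply connected. The
relative Hurewicz theorem gives
\[
\pi_d(S,S\setminus\{\zeta\})=H_d(S,S\setminus\{\zeta\})=\Z.
\]
The class of $\psi$ in this group is the sum of its local degrees over $\zeta$,
which is $h(u)=0$. Hence $\psi$ can be deformed into $S\setminus\{\zeta\}$
while being kept fixed on $\partial D$. Extend this homotopy equivariantly to
$G\times D$, and by the constant homotopy to the rest of $X$. As $\zeta$ is
central, the resulting map misses it.
\end{proof}


\subsection{From $SU(n)$ to $PU(n)$}
Missing $\zeta$ is not yet enough in $G$, where $\zeta$ becomes the identity.
Call an element of $S$ \emph{singular} if it has a repeated eigenvalue.

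\begin{lemma}\label{L:alcove}
The inclusion $S\setminus\{\zeta\}\to S$ is $G$-homotopic to a map all of whose
values are singular.
\end{lemma}

\begin{proof}
The conjugacy classes in $S$ are parameterized by a simplex $\mathcal A$, the
Weyl alcove. Its vertices correspond to the central elements, and its boundary
to the singular classes. The group $S$ is the quotient of $G\times\mathcal A$
by the map $(k,a)\mapsto k\exp(a)k^{-1}$. The centralizer of $\exp(a)$ depends
only on the open face containing $a$, and can only grow as $a$ passes to the
closure of that face.

Remove from $\mathcal A$ the vertex corresponding to $\zeta$, and let $r_t$ be
the radial deformation retraction from this vertex onto the opposite face. The
point $r_t(a)$ always lies in the closure of the open face containing $a$.
Therefore,
\[
k\exp(a)k^{-1}\;\longmapsto\; k\exp(r_t(a))k^{-1}
\]
is a well defined $G$-homotopy, and it ends in the singular elements.
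\end{proof}


\subsection{Proof of Theorem 1}
Choose a factorization (\ref{E:fact}), of type (a) if we are working with
$PU(n)$ and of type (b) if we are working with $SU(n)$. By Propositions
\ref{P:zero} and \ref{P:cancel}, the map $w: X\to S$ is $G$-homotopic to a map
that misses $\zeta$. This proves the statement for $SU(n)$.

By Lemma \ref{L:alcove}, a further $G$-homotopy makes all values singular.
Singularity is preserved under multiplication by scalars. After projecting to
$G$, we thus obtain a map that misses the image of every matrix with distinct
eigenvalues. This proves the statement for $PU(n)$. \qed


\subsection{Words outside $F''$}\label{S:Delta}
If $w\notin F'$, then the restriction of $w$ to one of the two factors of
$G\times G$ is a non-trivial power map. Such a map has non-zero degree, so $w$
is homotopically surjective on $G$ for every $n$; see \cite{GR}.

The abelian group $F'/F''$ is a module over $R=\Z[s^{\pm1},t^{\pm1}]$, where
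$s$ and $t$ act by $u\mapsto xux^{-1}$ and $u\mapsto yuy^{-1}$. This module is
generated by $c$. For $w\in F'$, fix $\Delta\in R$ such that $w=\Delta\cdot c$
in $F'/F''$.

\begin{proposition}\label{P:sharp}
Let $w\notin F''$. For all sufficiently large primes $n$, every map
$G\times G\to G$ that is $G$-homotopic to $w$ is onto.
\end{proposition}

\begin{proof}
We follow \cite{ET}. We may assume that $w\in F'$, so that $\Delta\ne0$. Choose
an integer $b$ with $\Delta(s,s^b)\ne0$. Let the prime $n$ be so large that
this Laurent polynomial does not vanish at the primitive $n$-th roots of unity.
Let $T\subset G$ be the diagonal torus and $\sigma\in G$ the cyclic permutation
matrix. Let $\rho\in T$ be the diagonal matrix whose entries are the successive
powers of $e^{2\pi i/n}$. In $G$, the element $\rho$ commutes with $\sigma$,
and the identity component of its centralizer is $T$.

Define $j: T\to G\times G$ by $j(v)=(\sigma,v\sigma^b)$. Writing $T$
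additively, we have
\[
w(j(v))=\Delta(\sigma,\sigma^b)\,(\sigma-1)\,v.
\]
The eigenvalues of $\sigma$ on the Lie algebra of $T$ are the primitive $n$-th
roots of unity. Hence $w\circ j: T\to T$ has non-zero degree. The image of $j$
is fixed by $\rho$, so a $G$-homotopy of $w$ restricts to a homotopy of
$w\circ j$ within $T$. The image of the final map therefore contains $T$, and
by equivariance it is all of $G$.
\end{proof}


\section{The solution set in $K$-theory}
In this section, we prove Theorem 2. Throughout, $X=G\times G$ and $w\in F'$.
Our strategy is to replace the integer count by the class of $w^{-1}(\zeta)$ in
$K^*(X)$, and to compare this class with the one for the commutator. The two
will differ by a product of values of $\Delta$.


\subsection{The class of a point}
Let $\beta_k\in K^{-1}(S)$ be the class of the representation
$V_k=\Lambda^k\C^n$, viewed as a map from $S$ to a unitary group. By Hodgkin's
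theorem \cite{Hodgkin}, $K^*(S)$ is the exterior algebra over $\Z$ on
$\beta_1,\ldots,\beta_{n-1}$. Set
\[
\omega=\beta_1\cdots\beta_{n-1}.
\]

Up to sign, $\omega$ is the class of a point, that is, the image of a generator
of $K^*(S,S\setminus\{{\rm pt}\})$. Indeed, the class of a point is annihilated
by every $\beta_k$, so it is an integer multiple of $\omega$. It also generates
a direct summand of $K^*(S)$, because $H^*(S;\Z)$ is torsion free. In
particular, $\omega$ restricts to zero on the complement of any point.


\subsection{Comparison with the commutator}
Let $L$ be the line bundle over $G$ whose sections are the functions
$f: S\to\C$ with $f(\zeta A)=e^{2\pi i/n}f(A)$. Denote by $L_1$ and $L_2$ its
pullbacks to $X$ from the two factors.

\begin{proposition}\label{P:K}
In $K^*(X)$, one has
\[
w^*\omega\;=\;\prod_{k=1}^{n-1}\Delta(L_1^{-k},L_2^{-k})\cdot c^*\omega.
\]
\end{proposition}

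\begin{proof}
For $u\in F'$, the class $u^*\beta_k$ is represented by the automorphism
$\Lambda^ku$ of the trivial bundle $V_k$ over $X$. The assignment
$u\mapsto u^*\beta_k$ is a homomorphism from $F'$ to an abelian group, so it
factors through $F'/F''$.

The matrix $\Lambda^kx$ is only defined on $S\times S$. It gets multiplied by
$e^{2\pi ik/n}$ when $x$ is multiplied by $\zeta$, and so it defines an
isomorphism $V_k\to V_k\otimes L_1^k$ of bundles over $X$. This isomorphism
carries the automorphism $\Lambda^ku$ to $\Lambda^k(xux^{-1})\otimes 1$. Hence
\[
u^*\beta_k=L_1^k\cdot(xux^{-1})^*\beta_k.
\]
The same holds with $y$ and $L_2$ in place of $x$ and $L_1$. It follows that
$w^*\beta_k=\Delta(L_1^{-k},L_2^{-k})\,c^*\beta_k$, and it remains to multiply
over $k$.
\end{proof}


\subsection{The cohomology of $PU(p)$}
For the rest of this section, $n=p$ is an odd prime. According to Baum and
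Browder \cite{BB},
\[
H^*(G;\Fp)=\Fp[\eta]/(\eta^p)\otimes\Lambda(z_1,\ldots,z_{p-1}),
\qquad\deg\eta=2,\quad\deg z_i=2i-1.
\]
We normalize $\eta$ to be the reduction of $c_1(L)$, which generates
$H^2(G;\Z)=\Z/p$. Also, $H^*(S;\Fp)=\Lambda(e_1,\ldots,e_{p-1})$ with
$\deg e_i=2i+1$. Write $\eta_1=\eta\otimes1$, $\eta_2=1\otimes\eta$, and
$e=e_1\cdots e_{p-1}$.

We will use the following result of Klyachko and Thom; it is the corollary in
the subsection ``Applications to cohomology'' of \cite{KT}. For each $i$, there
is a non-zero $\lambda_i\in\Fp$ such that
\begin{equation}\label{E:KT}
c^*e_i\;\equiv\;\lambda_i\,\eta\otimes z_i
\end{equation}
modulo the ideal generated by $\eta_1^2$, $\eta_2$, all of the $z_j\otimes1$,
and the $1\otimes z_j$ with $j\ne i$.

\begin{lemma}\label{L:nonzero}
If $a,b\in\Fp$ and $b\ne0$, then $(a\eta_1+b\eta_2)^{p-1}\,c^*e\ne0$. In
particular, $c^*e\ne 0$.
\end{lemma}

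\begin{proof}
We work modulo the classes $z_j\otimes1$, and abbreviate $1\otimes z_j$ to
$z_j$. The quotient ring is
\[
\Fp[\eta_1,\eta_2]/(\eta_1^p,\eta_2^p)\otimes\Lambda(z_1,\ldots,z_{p-1}).
\]
Setting $\eta_1=0$ in this ring amounts to restricting to $1\times G$, where
$c$ is constant. Hence $c^*e_i=\eta_1q_i$ for some $q_i$ of degree $2i-1$.
Modulo $\eta_1$ and $\eta_2$, the class $q_i$ is a multiple of $z_i$ plus
products of two or more of the $z_j$. By (\ref{E:KT}), that multiple is
$\lambda_iz_i$. Since $\eta_1^p=\eta_2^p=0$, and any product of more than $p-1$
of the $z_j$ vanishes, we obtain
\begin{align*}
(a\eta_1+b\eta_2)^{p-1}c^*e
&=b^{p-1}\,\eta_1^{p-1}\eta_2^{p-1}\,q_1\cdots q_{p-1}\\
&=b^{p-1}\lambda_1\cdots\lambda_{p-1}\;\eta_1^{p-1}\eta_2^{p-1}\,
z_1\cdots z_{p-1}\;\ne\;0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:collapse}
The Atiyah--Hirzebruch spectral sequence for $K^*(X;\Z/p)$ collapses.
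\end{lemma}

\begin{proof}
Since $p$ is odd, mod $p$ $K$-theory is multiplicative \cite{AT}, and the
differentials are derivations. By the Adams splitting \cite{Adams}, a
differential $d_r$ can be non-zero only if $r\equiv1\pmod{2p-2}$. The
cohomology of $X$ is generated by that of its two factors, so it suffices to
prove the collapse for $G$.

Suppose that $d_r$ is the first non-zero differential for $G$, and let $z$ be a
class of least degree with $d_rz\ne0$. The differential commutes with the
coproduct of the Hopf algebra $H^*(G;\Fp)$, so $d_rz$ is primitive. Its degree
is at least $1+(2p-1)=2p$. On the other hand, a decomposable primitive element
lies in the subalgebra generated by $p$-th powers
\cite[Proposition 4.21]{MM}. In $H^*(G;\Fp)$, all $p$-th powers of classes of
positive degree vanish, and the indecomposables have degree at most $2p-3$.
This is a contradiction.
\end{proof}


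\subsection{Proof of Theorem 2}
Words outside $F'$ were dealt with in Section \ref{S:Delta}, so let $w\in F'$.
Denote by $I\subset R$ the ideal generated by $s-1$ and $t-1$, and write
\[
\Delta\equiv m+a(s-1)+b(t-1)\pmod{I^2},\qquad m,a,b\in\Z.
\]
We have $(s-1)\cdot u=[x,u]$ and $(t-1)\cdot u=[y,u]$ in $F'/F''$, and
$F''\subset\gamma_4$. Thus $\Delta\in pR+I^2$ would imply
$w\in(F')^p\gamma_4$. Consequently, $p$ does not divide all of $m$, $a$, and
$b$. Interchanging $x$ and $y$ replaces $\Delta(s,t)$ by $-\Delta(t,s)$. We may
therefore assume that either $p\nmid m$, or else $p\mid m$ and $p\nmid b$.

Suppose that $w: X\to G$ is homotopic to a non-surjective map. Lifting the
homotopy, we see that $w: X\to S$ is also homotopic to a non-surjective map.
Hence $w^*\omega=0$. We will derive a contradiction by showing that the image
of $w^*\omega$ in $K^*(X;\Z/p)$ is not zero.

Say that a class in $K^*(X)$ has \emph{leading term} $z\in H^q(X;\Fp)$ if it
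vanishes on the $(q-1)$-skeleton and is represented in the Atiyah--Hirzebruch
spectral sequence by an integral class reducing to $z$. Leading terms are
multiplicative \cite{AH}. By Lemma \ref{L:collapse}, a class with a non-zero
leading term has non-zero image in $K^*(X;\Z/p)$. Since $\omega$ is the class
of a point up to sign, the leading term of $c^*\omega$ is a non-zero multiple
of $c^*e$. We rescale $e$ so that it is $c^*e$.

If $p\nmid m$, then Proposition \ref{P:K} shows that $w^*\omega$ has leading
term $m^{p-1}c^*e$. This is non-zero by Lemma \ref{L:nonzero}, and we recover
the case treated in \cite{KT}.

If $p\mid m$, then $w^*\omega$ is congruent modulo $pK^*(X)$ to
\[
\kappa=\prod_{k=1}^{p-1}\big(\Delta(L_1^{-k},L_2^{-k})-m\big)\cdot c^*\omega.
\]
The class $L_i^{-k}-1$ has leading term $-k\eta_i$. Hence the $k$-th factor
above has leading term $-k(a\eta_1+b\eta_2)$, and $\kappa$ has leading term
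\[
(p-1)!\,(a\eta_1+b\eta_2)^{p-1}\,c^*e.
\]
This is again non-zero by Lemma \ref{L:nonzero}, and the proof is complete.
\qed


\section{Equations with coefficients}
In this section, we prove Theorem 3. Here $n\ge2$ is arbitrary and
$X=G\times G$. The main step is a density statement, which may be viewed as a
compact analogue of the theorem of Maurer and Rhodes \cite{MR} on finite simple
groups.


\subsection{Approximation by words}
Give the group $C(X,G)$ of continuous maps the uniform topology. Let $H$ be the
closure of the subgroup of maps defined by elements of $G*F$ with trivial
content.

\begin{lemma}\label{L:dense}
The group $H$ contains every null-homotopic map $X\to G$.
\end{lemma}

\begin{proof}
Let $\g$ be the Lie algebra of $G$, and set
\[
\h=\{\,\xi\in C(X,\g)\;|\;\exp(r\xi)\in H\text{ for all real }r\,\}.
\]
The Trotter product and commutator formulas converge uniformly on $X$, so $\h$
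is a closed Lie subalgebra of $C(X,\g)$. For every $\xi_0\in\g$, it contains
the constant function $\xi_0$, as well as the functions $\Ad(x)\xi_0$ and
$\Ad(y)\xi_0$.

The subspace $\h$ is invariant under $\Ad(k)$ for all constants $k\in G$. Since
$\g$ is absolutely irreducible, these operators span the algebra of all real
linear endomorphisms of $\g$. Hence $\h=\mathcal B\otimes\g$ for a closed
subspace $\mathcal B\subset C(X,\mathbb R)$. The identity
$[f\xi_0,f'\xi_1]=ff'\,[\xi_0,\xi_1]$ shows that $\mathcal B$ is a subalgebra.
It contains the constants and the matrix coefficients of $\Ad(x)$ and $\Ad(y)$.
These coefficients separate the points of $X$, because $\Ad$ is faithful on
$G$.

By the Stone--Weierstrass theorem, $\h=C(X,\g)$. Thus $H$ contains a
neighborhood of the identity in $C(X,G)$, and therefore the whole identity
component. This component consists precisely of the null-homotopic maps.
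\end{proof}


\subsection{Proof of Theorem 3}
Since $G$ is connected, the map defined by any $v\in G*F$ with content $w$ is
homotopic to $w$. If $w$ is homotopically surjective, then $v$ takes the value
$1$. This direction is the argument of \cite{GR} and \cite{KT}.

Conversely, suppose that $w$ is homotopic to a map $f$ which is not onto. After
a left translation, we may assume that $f$ misses $1$. As $X$ is compact, so
does every map sufficiently close to $f$. The pointwise product $fw^{-1}$ is
null-homotopic. By Lemma \ref{L:dense}, it can be uniformly approximated by
elements $v_0\in G*F$ with trivial content. For a good enough approximation,
$v=v_0w$ has content $w$, and the equation $v(x,y)=1$ has no solution in $G$.
\qed


\end{document}
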